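\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{A short proof of the Chemin--Gallagher theorem on large
periodic solutions of the 3-D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-Y. Chemin and I. Gallagher showed that a nonlinear smallness condition,
which can hold for arbitrarily large data in~$B^{-1}_{\infty,\infty}$, implies
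global wellposedness for the Navier--Stokes equations on the three dimensional
torus. We derive their theorem, under a slightly weaker condition, from a
differential inequality for the Serrin norm of the heat extension of the
remainder. Besides the classical existence theory, the proof needs only
Lebesgue and Sobolev estimates and Gronwall's lemma. It involves no frequency
decomposition, no fixed point for the perturbed system, and no
$L^2(\R^+;L^\infty)$ bound on two dimensional flows.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of the main theorem of~\cite{cg}. That
theorem concerns the motion of a viscous incompressible fluid
in~$\T^3=(\R/2\pi\Z)^3$, governed by
\[
(NS)\quad\left\{
\begin{array}{c}
\partial_t u-\Delta u+\PP(u\cdot\nabla u)=0\\
u_{|t=0}=u_0,
\end{array}\right.
\]
where~$\PP=\Id-\nabla\Delta^{-1}\dive$ is the Leray projector. As
in~\cite{cg}, the initial velocity is always a mean free, divergence free
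element of~$H^{\frac12}(\T^3)$. It generates a solution for a short time, and
for all time if it is small in~$H^{\frac12}$ (H. Fujita and
T. Kato~\cite{fk}), in~$B^{-1+\frac3p}_{p,\infty}$ (M. Cannone, Y. Meyer and
F. Planchon~\cite{cmp}), or in~$BMO^{-1}$ (H. Koch and D. Tataru~\cite{kt}).
Each of these conditions makes~$u_0$ small in~$B^{-1}_{\infty,\infty}$. The
condition found by J.-Y. Chemin and I. Gallagher does not.

\medskip\noindent
Stating it requires some notation. Let~$\M$ be the average with respect
to~$x_3$, and set~$\overline f=\M f$ and~$\widetilde f=f-\M f$. Functions
on~$\T^2$ are identified with functions on~$\T^3$ that do not depend on~$x_3$.
We write
\[
\St(t)=e^{t\Delta}\quad\hbox{and}\quad Q(a,b)=\PP\dive(a\otimes b+b\otimes a).
\]

\begin{defi}\label{besov}
For~$s>0$ and~$1\leq p,r\leq\infty$, the~$B^{-s}_{p,r}$ norm of a mean free
distribution~$f$ is
\[
\|f\|_{B^{-s}_{p,r}}=\Bigl\|\tau^{\frac s2}\|\St(\tau)f\|_{L^p}
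\Bigr\|_{L^r(\R^+,\frac{d\tau}\tau)}.
\]
\end{defi}

\begin{defi}\label{class}
Given~$u_0$, let~$u_F(t)=\St(t)\widetilde u_0$, and let~$u_{2D}$ be the three
component Leray solution on~$\T^2$ of
\[
(NS2D)\quad\left\{
\begin{array}{c}
\partial_t v-\Delta v+\PP(v^1\partial_1v+v^2\partial_2v)=f\\
v_{|t=0}=v_0
\end{array}\right.
\]
with~$v_0=\overline u_0$ and~$f=-\M\PP(u_F\cdot\nabla u_F)$. Put
\[
F=-(\Id-\M)\PP(u_F\cdot\nabla u_F)-Q(u_{2D},u_F).
\]
For~$A,B>0$ and~$p>3$, we say that~$u_0$ belongs to~$\cI_p(A,B)$ when
\begin{align*}
({\rm H}1)\qquad&\|\overline u_0\|_{L^2(\T^2)}
+\|\M\PP(u_F\cdot\nabla u_F)\|_{L^1(\R^+;L^2(\T^2))}\leq A,\\
({\rm H}2)\qquad&\|\widetilde u_0\|_{B^{-1}_{\infty,2}}\leq A,\\
({\rm H}3)\qquad&\|F\|_{L^1(\R^+;B^{-1+\frac3p}_{p,2})}\leq B.
\end{align*}
\end{defi}
We shall prove the following.

\begin{theo}\label{main}
For each~$p\in\,]3,+\infty[$ one can find~$C_0>0$ with the following property.
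If
\begin{equation}\label{small}
B\exp\bigl(C_0(A^2+A^4)\bigr)\leq C_0^{-1},
\end{equation}
then every~$u_0\in\cI_p(A,B)$ generates a unique global solution of~$(NS)$ in
\[
C_b(\R^+;H^{\frac12}(\T^3))\cap L^2(\R^+;H^{\frac32}(\T^3)).
\]
\end{theo}

\noindent{\bf Remarks}

\noindent 1) Theorem~1 of~\cite{cg} is this statement for~$6<p<\infty$,
with~$A^2+A^4$ replaced by the larger quantity~$A^2(1+A\log(e+A))^2$. It is
therefore contained in Theorem~\ref{main}. In particular the large data
constructed in~\cite[Theorem~2]{cg} satisfy~(\ref{small}).

\medskip\noindent
2) The proof in~\cite{cg} rests on two auxiliary theorems, both obtained by
Littlewood--Paley theory and paraproducts. One is an~$L^2(\R^+;L^\infty)$ bound
for two dimensional Leray solutions. The other is the wellposedness of a
perturbed system, by a fixed point in weighted space-time Besov spaces; it was
later reused in~\cite{wong}. We need neither of them. The whole space
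version~\cite{cg2} relies on the Koch--Tataru estimates. J. Li, Y. Yu and
Z. Yin~\cite{lyy} prove a related result in~$\R^3$ by a shorter continuity
argument, which still uses paraproducts, is restricted to~$3<p<6$, and has no
two dimensional part.

\bigskip\noindent
We keep from~\cite{cg} the decomposition~$u=u_F+u_{2D}+R$ of the local
solution. Subtracting the equations for~$u_F$ and~$u_{2D}$ from~$(NS)$ gives
\[
(PNS)\quad\left\{
\begin{array}{c}
\partial_tR-\Delta R=F-Q(u_F,R)-Q(u_{2D},R)-\frac12Q(R,R)\\
R_{|t=0}=0.
\end{array}\right.
\]
Two observations shorten the rest of the argument. The main one is that~$(PNS)$
admits an energy type estimate for the norm
\begin{equation}\label{defN}
\cN(f)=\Bigl(\int_0^\infty\|\St(\tau)f\|_{L^p}^q\,d\tau\Bigr)^{\frac1q},
\quad\hbox{where}\quad\frac2q+\frac3p=1.
\end{equation}
This norm is weak enough to be controlled by~$({\rm H}3)$. Along the heat
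flow, $\cN(R)^q$ is dissipated at the exact rate~$\|R\|_{L^p}^q$. That term
absorbs the three products in~$(PNS)$ by one and the same computation, and its
time integral is the Serrin norm, which rules out blow up. The second
observation is that multiplying by~$u_{2D}$ costs integrability in two
variables only. The~$L^4(\R^+\times\T^2)$ norm of~$u_{2D}$ is then sufficient,
and the energy controls it.

\medskip\noindent
These ideas have precedents. The norm~$\cN$ is the natural one for the data of
solutions in Serrin's class, see~\cite{fjr} and~\cite{fsv}. Integrating along a
semigroup to produce a Lyapunov function is a standard device of stability
theory (see~\cite{datko}), and Besov norms appear as Lyapunov functions for
small Navier--Stokes flows in~\cite{cp}. Ladyzhenskaya's inequality on
horizontal slices is used in~\cite{blnnt} to prove the~$L^2$ stability of two
dimensional flows, with an exponential of the fourth power of the data; for
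earlier stability results see~\cite{prst}, \cite{gallagher} and~\cite{iftimie}.
Our last step is the usual~$H^1$ proof of the Ladyzhenskaya--Prodi--Serrin
criterion. We do not know of an earlier occurrence of the differential
inequality for~$\cN$ (Proposition~\ref{energy} below).

\medskip\noindent
Section~\ref{tools} lists the classical results we use and proves two simple
lemmas. The energy bound on~$u_{2D}$ is in Section~\ref{twoD}. The estimate
for~$(PNS)$ is the object of Section~\ref{perturbed}, and Theorem~\ref{main} is
deduced from it in Section~\ref{end}.

\section{Notation and classical tools}\label{tools}

From now on~$p\in\,]3,+\infty[$ is fixed, and~$q\in\,]2,+\infty[$ is given
by~(\ref{defN}). Constants, including those implicit in the sign~$\lesssim$,
depend only on the Lebesgue exponents. Two facts about the Navier--Stokes
equations are taken for granted; see~\cite{fk} and the books~\cite{cdgg}
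and~\cite{temam}. In both, the data and the force are mean free and divergence
free, and the solution is smooth at positive times if the force is.

\begin{itemize}
\item[(FK)] For data in~$H^{\frac12}(\T^3)$ and a force
in~$L^2(\R^+;H^{-\frac12})$, the Navier--Stokes system has a unique maximal
solution in~$C([0,T^\star[;H^{\frac12})\cap
L^2_{loc}([0,T^\star[;H^{\frac32})$. If~$T^\star$ is finite, this solution is
not in~$L^4([0,T^\star[;H^1)$.
\item[(L)] For~$v_0\in L^2(\T^2)$ and~$f\in L^1(\R^+;L^2)$, the system~$(NS2D)$
has a unique solution in~$C_b(\R^+;L^2)\cap L^2(\R^+;H^1)$, called the Leray
solution.
\end{itemize}
The first lemma is a standard pair of embeddings.

\begin{lemma}\label{embed}
If~$f$ is mean free, then~$\cN(f)\leq\|f\|_{B^{-1+\frac3p}_{p,2}}$
and~$\cN(f)\lesssim\|f\|_{H^{\frac12}}$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{embed} }
Let~$\phi(\tau)=\|\St(\tau)f\|_{L^p}$ and let~$\beta$ be the Besov norm, so
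that~$\beta^2=\int_0^\infty\tau^{\frac2q-1}\phi^2\,d\tau$. Since~$\phi$ is
nonincreasing, $\phi(\tau)\leq\beta\tau^{-\frac1q}$.
Thus~$\phi^q\leq\beta^{q-2}\tau^{\frac2q-1}\phi^2$, which integrates to the
first bound. For the second, Sobolev embedding and interpolation give
\[
\phi(\tau)^q\lesssim\|\St(\tau)f\|^q_{H^{\frac12+\frac2q}}
\leq\|f\|_{H^{\frac12}}^{q-2}\|\St(\tau)f\|_{H^{\frac32}}^2,
\]
and~$\int_0^\infty\|\St(\tau)f\|_{H^{\frac32}}^2d\tau\lesssim
\|f\|_{H^{\frac12}}^2$ by Parseval's formula.\ef

\noindent The second lemma covers every product in the proof. It will be
applied in the three cases
\begin{equation}\label{table}
\begin{array}{c|ccc}
a&d&n&m\\\hline
u_F&3&\infty&2\\
u_{2D}&2&4&4\\
R&3&p&q
\end{array}
\end{equation}

\begin{lemma}\label{product}
Let~$d\in\{2,3\}$ and~$n\in\,]3,+\infty]$, and define~$m\in[2,+\infty[$
by~$\frac2m+\frac dn=1$. For smooth vector fields~$a$ on~$\T^d$ and~$b$
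on~$\T^3$, and for~$\tau>0$,
\begin{align}
\|\St(\tau)Q(a,b)\|_{L^p}&\lesssim
\tau^{\frac1m-1}\|a\|_{L^n}\|b\|_{L^p},\label{prod1}\\
\|a\cdot\nabla b\|_{L^2}&\lesssim
\|a\|_{L^n}\|\nabla b\|_{L^2}^{\frac2m}\|\Delta b\|_{L^2}^{1-\frac2m}.
\label{prod2}
\end{align}
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{product} }
On~$\T^d$, H\"older's inequality followed by the smoothing estimate for the
heat kernel, or by the Gagliardo--Nirenberg inequality, gives
\[
\|\St(\tau)(ag)\|_{L^p}\lesssim(1+\tau^{-\frac d{2n}})\|a\|_{L^n}\|g\|_{L^p}
\quad\hbox{and}\quad
\|ag\|_{L^2}\lesssim\|a\|_{L^n}\|g\|_{L^2}^{1-\frac dn}\|g\|_{H^1}^{\frac dn}.
\]
When~$d=2$, both bounds persist for~$g$ defined on~$\T^3$. Indeed one applies
them for each fixed~$x_3$ and integrates in~$x_3$, using for the first
that~$e^{\tau\partial_3^2}$ is a contraction of~$L^p$, and for the second
H\"older's inequality. The second bound, with~$g=\nabla b$, is~(\ref{prod2}).
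Next, $\PP$ is bounded on~$L^p$, and the gradient of the periodic heat kernel
has~$L^1$ norm~$\lesssim\tau^{-\frac12}e^{-c\tau}$ for some~$c>0$.
Writing~$\St(\tau)\PP\dive=\bigl(\PP\dive\St(\tau/2)\bigr)\St(\tau/2)$, we get
from the first bound
\[
\|\St(\tau)Q(a,b)\|_{L^p}\lesssim
\tau^{-\frac12}e^{-\frac{c\tau}2}(1+\tau^{-\frac d{2n}})\|a\|_{L^n}\|b\|_{L^p}.
\]
This implies~(\ref{prod1}), because~$\frac12+\frac d{2n}=1-\frac1m\cdotp$\ef

\section{An $L^4$ estimate for the two dimensional part}\label{twoD}

The large fields~$u_F$ and~$u_{2D}$ will be measured by the single function
\[
V(t)=\|u_F(t)\|_{L^\infty}^2+\|u_{2D}(t)\|_{L^4}^4.
\]

\begin{lemma}\label{weight}
If~$u_0\in\cI_p(A,B)$, then~$\displaystyle\int_0^\infty V(t)\,dt\lesssim
A^2+A^4$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{weight} }
By Definition~\ref{besov}, $({\rm H}2)$ says
that~$\int_0^\infty\|u_F\|_{L^\infty}^2dt\leq A^2$. The energy inequality
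\[
\frac12\frac d{dt}\|u_{2D}\|_{L^2}^2+\|\nabla u_{2D}\|_{L^2}^2
\leq\|f\|_{L^2}\|u_{2D}\|_{L^2}
\]
on~$\T^2$ and~$({\rm H}1)$ give first~$\|u_{2D}(t)\|_{L^2}\leq A$, and
then~$\int_0^\infty\|\nabla u_{2D}\|_{L^2}^2dt\leq A^2$. As~$u_{2D}$ is mean
free, we conclude with Ladyzhenskaya's
inequality~$\|v\|_{L^4}^4\lesssim\|v\|_{L^2}^2\|\nabla v\|_{L^2}^2$.\ef

\section{An a priori bound for the perturbed system}\label{perturbed}

In this section~$T\in\,]0,+\infty]$, and~$R\in C([0,T[;H^{\frac12})$ is a mean
free solution of~$(PNS)$ which is smooth on~$]0,T[\,\times\T^3$.

\begin{theo}\label{apriori}
There is a constant~$C_2$, depending only on~$p$, such that
\begin{equation}\label{smallF}
\exp\Bigl(C_2\int_0^TV\,dt\Bigr)\int_0^T\cN(F)\,dt\leq C_2^{-1}
\end{equation}
implies~$\displaystyle\int_0^T\|R\|_{L^p}^q\,dt\leq1$.
\end{theo}
The theorem is a consequence of the next inequality.

\begin{prop}\label{energy}
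There is a constant~$C_1\geq1$, depending only on~$p$, such that on~$]0,T[$
\[
\frac d{dt}\cN(R)^q+\Bigl(\frac12-C_1\cN(R)\Bigr)\|R\|_{L^p}^q
\leq C_1V\cN(R)^q+q\,\cN(R)^{q-1}\cN(F).
\]
\end{prop}

\noindent{\bf Proof of Proposition~\ref{energy} }
Call~$G$ the right-hand side of~$(PNS)$, and
let~$\phi(t,\tau)=\|\St(\tau)R(t)\|_{L^p}$. The map~$g\mapsto\|g\|_{L^p}^q$
is~$C^1$ on~$L^p$, and its differential has norm~$q\|g\|_{L^p}^{q-1}$.
Since~$(\partial_t-\partial_\tau)\St(\tau)R=\St(\tau)G$, we have
\[
(\partial_t-\partial_\tau)\phi^q\leq q\,\phi^{q-1}\|\St(\tau)G\|_{L^p}.
\]
We integrate over~$\tau\in\R^+$. This is legitimate because~$R$ is smooth and
mean free, so that each term decays exponentially in~$\tau$, locally uniformly
in~$t$. The result is
\begin{equation}\label{basic}
\frac d{dt}\cN(R)^q+\|R\|_{L^p}^q
\leq q\int_0^\infty\phi^{q-1}\|\St(\tau)G\|_{L^p}\,d\tau.
\end{equation}
Fix~$t$, and write~$N=\cN(R(t))$ and~$\rho=\|R(t)\|_{L^p}$. Then
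\[
\phi\leq\rho\quad\hbox{and}\quad\int_0^\infty\phi^q\,d\tau=N^q.
\]
We may assume~$\rho>0$, since otherwise the right-hand side of~(\ref{basic})
vanishes. By H\"older's inequality, $F$ contributes at most~$qN^{q-1}\cN(F)$ to
that right-hand side.

The other three terms of~$G$ are multiples of~$Q(a,R)$, with~$a$ as
in~(\ref{table}). To treat them we cut the integral
at~$\delta=(N/\rho)^q$. We use~$\phi\leq\rho$ before~$\delta$ and H\"older's
inequality after~$\delta$, noting that~$q(1-\frac1m)\geq\frac q2>1$:
\[
\int_0^\infty\phi^{q-1}\tau^{\frac1m-1}d\tau
\lesssim\rho^{q-1}\delta^{\frac1m}+N^{q-1}\delta^{\frac1m-1+\frac1q}
=2N^{\frac qm}\rho^{q-1-\frac qm}.
\]
Together with~(\ref{prod1}), this gives
\[
\int_0^\infty\phi^{q-1}\|\St(\tau)Q(a,R)\|_{L^p}\,d\tau
\lesssim\|a\|_{L^n}N^{\frac qm}\rho^{q(1-\frac1m)}.
\]
The total contribution of the three terms is therefore at most
\[
C\Bigl(\|u_F\|_{L^\infty}N^{\frac q2}\rho^{\frac q2}
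+\|u_{2D}\|_{L^4}N^{\frac q4}\rho^{\frac{3q}4}+N\rho^q\Bigr)
\leq\frac12\rho^q+C_1VN^q+C_1N\rho^q,
\]
by Young's inequality. Inserting these bounds in~(\ref{basic}) proves the
proposition.\ef

\noindent{\bf Proof of Theorem~\ref{apriori} }
Take~$\eta=1/(4C_1)$ and~$C_2=2q/\eta\geq C_1$. By Lemma~\ref{embed}, the
function~$\cN(R)$ is continuous on~$[0,T[$, and it vanishes at~$0$.
Let~$[0,T_1[$ be the largest subinterval of~$[0,T[$ of this form on
which~$\cN(R)\leq\eta$. For~$t<T_1$, Proposition~\ref{energy}, Gronwall's lemma
and~(\ref{smallF}) yield
\[
\cN(R(t))^q+\frac14\int_0^t\|R\|_{L^p}^q\,dt'
\leq q\eta^{q-1}\exp\Bigl(C_1\int_0^TV\,dt'\Bigr)\int_0^T\cN(F)\,dt'
\leq\frac{\eta^q}2\cdotp
\]
By continuity~$T_1=T$, and
so~$\int_0^T\|R\|_{L^p}^q\,dt\leq2\eta^q\leq1$.\ef

\section{Completion of the proof of Theorem~\ref{main}}\label{end}

Let~$u_0\in\cI_p(A,B)$, let~$u$ be the maximal solution given by~(FK)
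on~$[0,T^\star[$, and set~$R=u-u_F-u_{2D}$. This field is mean free, is smooth
for~$0<t<T^\star$, and solves~$(PNS)$.

To apply Theorem~\ref{apriori} we must check that~$R$ is continuous at~$t=0$
in~$H^{\frac12}$, and only~$u_{2D}$ is in question. Its force belongs
to~$L^2(\R^+;H^{-\frac12})$, because~$u_F\in L^4(\R^+;H^1)$ and
\[
\|u_F\cdot\nabla u_F\|_{H^{-\frac12}}\lesssim
\|u_F\cdot\nabla u_F\|_{L^{\frac32}}\leq\|u_F\|_{L^6}\|\nabla u_F\|_{L^2}
\lesssim\|u_F\|_{H^1}^2.
\]
So~(FK) provides a local solution with this force and with
data~$\overline u_0$, continuous in~$H^{\frac12}$. By uniqueness it is
invariant under translations in~$x_3$, and by~(L) it coincides with~$u_{2D}$.

Lemma~\ref{embed} and~$({\rm H}3)$ give~$\int_0^\infty\cN(F)\,dt\leq B$. In
view of Lemma~\ref{weight}, condition~(\ref{small}) implies~(\ref{smallF})
once~$C_0$ is large enough in terms of~$p$. Theorem~\ref{apriori} then shows
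that
\begin{equation}\label{serrin}
\int_0^{T^\star}\bigl(V+\|R\|_{L^p}^q\bigr)\,dt<\infty.
\end{equation}
Finally we take the scalar product of~$(NS)$ with~$-\Delta u$. We split the
transporting field as~$u_F+u_{2D}+R$ and apply~(\ref{prod2}) to each piece.
Summing over the three rows of~(\ref{table}) and using Young's inequality, we
find
\begin{align*}
\frac12\frac d{dt}\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2
&\leq C\sum_a\|a\|_{L^n}\|\nabla u\|_{L^2}^{\frac2m}
\|\Delta u\|_{L^2}^{2-\frac2m}\\
&\leq\frac12\|\Delta u\|_{L^2}^2
+C\bigl(V+\|R\|_{L^p}^q\bigr)\|\nabla u\|_{L^2}^2.
\end{align*}
Choose any~$t_0\in\,]0,T^\star[$. Since~$u$ is mean free, (\ref{serrin}) and
Gronwall's lemma give
\[
u\in L^\infty([t_0,T^\star[;H^1)\cap L^2([t_0,T^\star[;H^2).
\]
By~(FK), $T^\star=+\infty$. This bound on~$[t_0,+\infty[$, together with~(FK)
on~$[0,t_0]$, places~$u$
in~$C_b(\R^+;H^{\frac12})\cap L^2(\R^+;H^{\frac32})$. Uniqueness in that class
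is part of~(FK), so Theorem~\ref{main} is proved.\ef

\noindent{\bf Remark } For any~$m\in\,]2,4]$, the second row of~(\ref{table})
may be replaced by~$(d,n,m)=(2,\frac{2m}{m-2},m)$, with~$\|u_{2D}\|_{L^n}^m$ in
the definition of~$V$. Ladyzhenskaya's inequality
becomes~$\|v\|_{L^n}^m\lesssim\|v\|_{L^2}^{m-2}\|\nabla v\|_{L^2}^2$, and the
proof is otherwise the same. Theorem~\ref{main} thus holds with~$A^2+A^m$ in
place of~$A^2+A^4$, for a constant~$C_0$ depending on~$p$ and~$m$.

\end{document}
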